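\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[title]{appendix}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Real regular KP-II solutions of arbitrary rank and $\mathtt M$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Dubrovin--Natanzon theorem from finite-gap solutions of the KP-II equation to Krichever--Novikov solutions of arbitrary rank $r$. If a real heat operator commutes with an algebra of ordinary differential operators, and all coefficients are bounded with their derivatives, then the normalized spectral curve is an $\mathtt M$-curve. When the spectral curve is smooth, the Tyurin divisor avoids the oval through the marked point and has the parity of $r$ on every other oval. Conversely, every $\mathtt M$-curve carries real regular solutions of every rank $r$, depending on $r-1$ functions. No periodicity is assumed.
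\end{abstract}

\textbf{Keywords:} KP-II equation, $\mathtt M$-curves, Dubrovin--Natanzon divisors, commuting operators of higher rank, Tyurin parameters, Lyapunov exponents, amoebas.

\tableofcontents

\section{Introduction}

An algebro-geometric solution of the Kadomtsev--Petviashvili-II (KP-II) equation is built from a curve $\Gamma$ with a marked point $P$ and a vector bundle on $\Gamma$. The rank $r$ of the bundle is called the rank of the solution. Most solutions obtained in this way are complex or have poles. The reality problem asks which spectral data give real regular waves; see the survey \cite{GN}.

In rank one the solutions are given by theta functions, and for smooth curves the problem was solved by Dubrovin and Natanzon \cite{DN}. Their conditions are the following:
\begin{itemize}
\item $\Gamma$ is an $\mathtt M$-curve, that is, a real curve of genus $g$ with $g+1$ ovals;
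\item $P$ is real, and each of the $g$ ovals not passing through $P$ carries one point of the divisor.
\end{itemize}
The degenerate side of this theorem has been studied in depth. Kodama and Williams \cite{KW} showed that regular multiline solitons are exactly those coming from totally non-negative Grassmannians. Abenda and Grinevich \cite{AG18,AG22} obtained all of them from degenerations of $\mathtt M$-curves. In \cite{AG25}, the starting point of the present work, they identified totally positive Schubert cells with real components of Jacobians of such degenerations. For the behaviour near the soliton limit see also \cite{Kod}. All these results belong to rank one.

Solutions of rank $r>1$ were introduced by Krichever and Novikov \cite{KN}. For a fixed curve they depend on $r-1$ arbitrary functions. The motion in $x$ is no longer a linear flow on the Jacobian, there is no theta-functional formula, and explicit expressions are known only in special cases; see \cite{Mir}. We are not aware of an earlier analogue of the Dubrovin--Natanzon theorem in any rank $r>1$.

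We prove that \textbf{in every rank, the smooth curves carrying real regular KP-II solutions are exactly the $\mathtt M$-curves}. We also find the higher rank form of the condition on the divisor. Here regular means that the coefficients of the operators involved are bounded with all derivatives. The necessary conditions use this at a single moment of time. The proof consists of the following steps:
\begin{enumerate}
\item Over a non-real point of $\Gamma$, the common eigenfunctions have $r$ vectors of exponential growth in the $(x,y)$-plane. We show that they define an $r$-sheeted analytic covering, one half of which is mapped injectively into $\RR^2$.
\item We compare this planar picture with the asymptotics at $P$, and conclude that $\Gamma$ is an $\mathtt M$-curve.
\item We show that the theta divisor of the vector bundle misses a real component of the Jacobian. This gives the condition on the divisor.
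\item On an arbitrary $\mathtt M$-curve we construct global regular solutions of rank $r$, and prove that they have no description of lower rank.
\end{enumerate}

The closest earlier result to the first step is Krichever's theorem \cite{Kr89} that the Floquet curve of a real doubly periodic heat operator is an $\mathtt M$-curve, in general of infinite genus. Its lattice counterpart is the Harnack property of periodic dimer models \cite{KOS}. Amoebas of $\mathtt M$-curves are studied in \cite{KrA}, and periodic commuting operators of higher rank in \cite{Nov}. Without periodicity there are no monodromy operators, and the covering has to be produced in another way. We define quasi-momenta as ergodic averages, as Johnson and Moser do \cite{JM}, and we count zeros of solutions, as in the Floquet theory of parabolic equations \cite{CLM}. The central point is the inequality of Lemma~\ref{lem:key}. It gives the injectivity. Through an argument of \v Sver\'ak \cite{Sv} from compensated compactness, it also gives the continuity of the growth vectors. The last step uses dressing by a non-local Riemann problem \cite{ZM} and the Cauchy--Baker--Akhiezer kernel \cite{GO}.

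We do not parametrize all real regular solutions on a given $\mathtt M$-curve. For $r>1$ regularity also involves the functional parameters, and their description remains open.

\section{The KP-II equation, commuting operators and real curves}

Put $\p=\p_x$. The KP-II equation
\begin{equation}\label{eq:KP}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
is obtained by eliminating $w$ from the condition $[H,\p_t-B_3]=0$, where
$$
H=\p_y-\p^2-u,\qquad B_3=\p^3+\tfrac32u\,\p+w .
$$
Until Section~\ref{sec:exist} the time $t$ is fixed, and $s=(x,y)$. We write $C_b^\infty$ for the real smooth functions which are bounded together with each of their derivatives.

\subsection{Real regular solutions of rank $r$}

\begin{definition}
For $u\in C_b^\infty(\RR^2)$, let $\cA(u)$ be the algebra of all ordinary differential operators $\sum_j a_j(x,y)\p^j$ with $a_j\in C_b^\infty(\RR^2)$ which commute with $H$.
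\end{definition}

\begin{lemma}\label{lem:alg}
The algebra $\cA(u)$ is commutative, and its elements have constant leading coefficients.
\end{lemma}

\begin{proof}
If $a\p^n+b\p^{n-1}+\ldots$ commutes with $H$, then $a_x=0$ and $a_y=2b_x$. Since $b$ is bounded, $a$ is constant.

Let $L_1,L_2\in\cA(u)$, with $L_1$ monic of order $n>0$, and suppose that $[L_1,L_2]=c\,\p^m+\ldots$ with a constant $c\ne0$. The formal pseudo-differential operator $R=L_1^{-(m+1)/n}$ has coefficients in $C_b^\infty$ and commutes with $L_1$. Hence $c=\operatorname{res}[L_1,L_2R]$. The residue of a commutator is the $x$-derivative of a differential polynomial in the coefficients \cite{Di}. So $c$ is the derivative of a bounded function, a contradiction.
\end{proof}

\begin{definition}
If $\cA(u)\neq\RR$, the \textbf{rank} of $u$ is the greatest common divisor of the orders in $\cA(u)$. A \textbf{real regular solution of rank $r$} is a solution $u\in C_b^\infty(\RR^3)$ of (\ref{eq:KP}) which has rank $r$ for every $t$.
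\end{definition}

This is the true rank, since it is computed from all bounded commuting operators. Our necessary conditions hold for subalgebras as well. From now on we fix a subalgebra $\RR\subsetneq\cA\subset\cA(u)$ and denote by $r$ the greatest common divisor of its orders.

\subsection{Spectral data}\label{sec:data}

We recall the following classical facts \cite{Kr78,Mum,Mul}.
\begin{enumerate}
\item $\cA$ is a finite module over $\RR[L]$ for any $L\in\cA$ of positive order. The spectrum of $\cA\otimes\CC$ is an irreducible affine curve. It is completed by one smooth point $P$ to the \textbf{spectral curve}. A function $a$ on it with a pole of order $d$ at $P$ corresponds to an operator $L_a$ of order $rd$.
\item For a non-singular point $q\ne P$, the space
$$
E_q=\{\psi:\RR^2\to\CC\ :\ H\psi=0,\ \ L_a\psi=a(q)\psi\ \text{ for all } a\}
$$
has dimension $r$. Restriction to a line $y=\mathrm{const}$ identifies it with the common eigenspace on that line.
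\item Suppose that the spectral curve is smooth. For each $s\in\RR^2$ there is a vector bundle $\cF_s$ of rank $r$ with fibres $E_q^*$ for $q\ne P$, such that $H^0(\cF_s)=H^1(\cF_s)=0$. For $d\ge1$ the functionals $\psi\mapsto\p^j\psi(s)$, $0\le j<rd$, form a basis of $H^0(\cF_s(dP))$.
\end{enumerate}
We denote by $\Gamma$ the normalization of the spectral curve and by $g$ its genus. In the smooth case the determinant of the above basis of $H^0(\cF_s(P))$ vanishes on a divisor $\cD(s)$ of degree $rg$, the \textbf{Tyurin divisor}. For $r=1$ it is the pole divisor of the Baker--Akhiezer function normalized at $s$.

Two elementary remarks will be used several times. The spaces $E_q$ for different $q$ are linearly independent, even after restriction to a horizontal segment. Moreover, a non-zero element of a finite sum of these spaces cannot vanish to infinite order in $x$ at any point, because it is annihilated by a monic polynomial in $L$.

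\subsection{Real curves}

Since $\cA$ is real, $\Gamma$ has an antiholomorphic involution $q\mapsto\bar q$ fixing $P$, and $E_{\bar q}=\overline{E_q}$. The components of its fixed set $\Gamma(\RR)$ are the ovals. As in \cite{AG25}, the oval through $P$ is called \textbf{infinite} and the others \textbf{finite}.

Let $J_0(\Gamma)$ be the identity component of the group of real line bundles of degree zero. It is a compact torus. The parity of the number of points of a real divisor on an oval depends only on the corresponding line bundle, and is not changed by twisting with an element of $J_0(\Gamma)$.

\section{Rotating solutions and their quasi-momenta}

\subsection{The hull and the Lyapunov vectors}

Choose monic generators $L_1,\ldots,L_N$ of $\cA$ such that $L=L_1$ has order $n\geq3$, and let $\lambda(q)$ be the eigenvalue of $L$. Let $X$ be the closure in $C^\infty_{\rm loc}$ of the set of translates of $(u,L_1,\ldots,L_N)$. It is a compact metrizable space on which $\RR^2$ acts, $\xi\mapsto s\xi$. By Lemma~\ref{lem:alg}, orders and leading coefficients survive in the limit. So every $\xi\in X$ is again a potential with a commuting algebra, and it has the same spectral curve and the same $r$. We denote its eigenspaces by $E_q(\xi)$.

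We identify $\psi\in E_q(\xi)$ with its jet $\Psi=(\p^j\psi(0))_{0\le j<n}\in\CC^n$. Then $E_q(\xi)$ is the kernel of a matrix $M(q,\xi)$ of constant rank, continuous in $(q,\xi)$ and holomorphic in $q$. The translation $T_s\psi=\psi(\cdot+s)$ maps $E_q(\xi)$ to $E_q(s\xi)$. It is the restriction of an $n\times n$ matrix $T_s(\lambda,\xi)$ which is entire in $\lambda$.

Fix an ergodic invariant probability measure $\mu$ on $X$. By the multiplicative ergodic theorem (Appendix~\ref{app:erg}), the cocycle $T_s$ on $E_q$ has a finite set $\Sigma(q)\subset\RR^2$ of \textbf{Lyapunov vectors}, whose multiplicities add up to $r$.

\subsection{Rotating solutions}

Let $\Gamma^\circ$ be the set of non-real non-singular points of the spectral curve. A \emph{multiple zero} of a real function $f(x,y)$ is a point where $f=f_x=0$.

\begin{definition}
A solution $\psi$ of $H\psi=0$ is \textbf{rotating} if $\Im(\psi_x\bar\psi)$ does not vanish on $\RR^2$. Equivalently, no function $\Re(c\psi)$ with $c\in\CC^*$ has a multiple zero. We call $\psi$ positive or negative according to the sign of $\Im(\psi_x\bar\psi)$.
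\end{definition}

Let $Z$ be the space of triples $(q,\xi,[\psi])$ with $q\in\Gamma^\circ$, $\xi\in X$ and $[\psi]\in\mathbb P(E_q(\xi))$. Let $\cR^\pm\subset Z$ consist of the positive and the negative rotating solutions, and put $\cR=\cR^+\cup\cR^-$. A subscript $q$ denotes the part lying over $q$.

\begin{lemma}\label{lem:rot}
The sets $\cR^\pm$ are closed in $Z$. Every translation-invariant probability measure on $Z_q$ is carried by $\cR_q$.
\end{lemma}

\begin{proof}
Let $S\to Z$ be the bundle of solutions with unit jet. To $\psi\in S$ we attach $f=\Re\psi$. Since $q\neq\bar q$, this is a non-zero solution of the real ordinary equation $(L-\lambda)(L-\bar\lambda)f=0$.

Suppose that $f_0=\Re\psi_0$ has a multiple zero at the origin. Choose $a\in(0,\frac12)$ with $f_0(\pm a,0)\ne0$. By Sturm's theorem (Appendix~\ref{app:sturm}) there are arbitrarily small $\delta>0$ for which the rectangle $[-a,a]\times[-\delta,\delta]$ has the following properties: $f_0$ does not vanish on the vertical sides, has only simple zeros on the horizontal sides, and has more zeros on the bottom than on the top. These properties persist in a neighbourhood $U\subset S$ of $\psi_0$. By the implicit function theorem they force a multiple zero in the rectangle. Thus $Z\setminus\cR$ is open. The sign is locally constant on $\cR$, so both $\cR^\pm$ are closed.

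Now fix $q$. The coefficients of the ordinary equation are uniformly bounded, so every $f$ has at most $N_0$ zeros on a horizontal unit segment, for some constant $N_0$. By compactness of $S_q$, we may take $\delta$ so small that every $f$ is free of zeros on some segment $\{x_0\}\times[-\delta,\delta]$ with $x_0\in[0,1]$.

For an integer $R$, let $z(y)$ be the number of zeros of $f$ on $[0,R]\times\{y\}$. Cut the strip $|y|\le\delta$ along a zero-free vertical segment over $[0,1]$, along another one over $[R-1,R]$, and along $x=j\pm a$ for all $j$ counted below. Sturm's theorem in each piece gives
$$
z(-\delta)-z(\delta)\ \ge\ \#\{j\in\ZZ:\ 2\le j\le R-2,\ \ T_{(j,0)}\psi\in\RR_{>0}\,U\}-2N_0 .
$$
Lift the given measure to an invariant measure $m$ on $S_q$ by choosing the phase uniformly. The left-hand side has mean zero, so $(R-3)\,m(U)\le2N_0$ for all $R$. Hence $m(U)=0$, and $\psi_0$ is not in the support of $m$. The support is invariant under translations and changes of phase, so it consists of rotating solutions.
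\end{proof}

In particular, the part of $\cR$ over a compact subset of $\Gamma^\circ$ is compact. On it the functions $\nabla\log\psi$ and $1/\Im(\psi_x/\psi)$ are uniformly bounded, together with each of their derivatives.

\begin{definition}
Let $\cM(q)$ be the set of ergodic invariant probability measures on $Z_q$ which project to $\mu$. It splits into the sets $\cM^\pm(q)$ of measures carried by $\cR^\pm_q$. The \textbf{quasi-momentum} of an invariant measure $m$ on $Z_q$ is
$$
p(m)=(p_1,p_2)=\int\Big(\frac{\psi_x}{\psi},\frac{\psi_y}{\psi}\Big)(0)\,dm\ \in\CC^2 .
$$
\end{definition}

Complex conjugation maps $\cM^-(q)$ onto $\cM^+(\bar q)$ and conjugates $p$. The sign of $m\in\cM(q)$ is the sign of $\Im p_1(m)$.

\section{Main results}

In the first three theorems $u\in C_b^\infty(\RR^2)$, the subalgebra $\cA\subset\cA(u)$ has rank $r\ge1$, and $\Gamma$ is its normalized spectral curve. The first one provides a substitute for the Floquet curve.

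\begin{theorem}\label{thm:1}
For $q\in\Gamma^\circ$, the map $m\mapsto\Re p(m)$ is a bijection from $\cM(q)$ onto $\Sigma(q)$. The set
$$
\widehat\Gamma=\{(q,p(m)):\ q\in\Gamma^\circ,\ m\in\cM(q)\}\subset\Gamma^\circ\times\CC^2
$$
is a complex analytic curve, and it is an $r$-sheeted branched covering of $\Gamma^\circ$. The function $\Im p_1$ does not vanish on $\widehat\Gamma$. The amoeba map $(q,p)\mapsto\Re p\in\RR^2$ is injective on the half $\widehat\Gamma^+=\widehat\Gamma\cap\{\Im p_1>0\}$.
\end{theorem}

\begin{theorem}\label{thm:2}
$\Gamma$ is an $\mathtt M$-curve.
\end{theorem}

\begin{theorem}\label{thm:3}
Suppose that the spectral curve is smooth. Then for every $s\in\RR^2$:
\begin{enumerate}
\item $H^0(\cF_s\otimes N)=0$ for all $N\in J_0(\Gamma)$.
\item The Tyurin divisor $\cD(s)$ has no points on the infinite oval. On each finite oval the number of its points, counted with multiplicity, is congruent to $r$ modulo $2$.
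\end{enumerate}
\end{theorem}

For $r=1$ the divisor has degree $g$, so Theorems~\ref{thm:2} and \ref{thm:3} give exactly the Dubrovin--Natanzon conditions.

\begin{remark}
The boundedness of the commuting operators cannot be dropped. For $u=0$, the operators $\p$ and $x+2y\p$ commute with $H$ and generate a Weyl algebra. This algebra contains Dixmier's commuting pairs \cite{Dix,Mir}, whose spectral curves $w^2=\lambda^3-h$, $h\in\RR^*$, have genus one and a single oval.
\end{remark}

\begin{theorem}\label{thm:4}
Let $\Gamma$ be a smooth $\mathtt M$-curve, $P\in\Gamma(\RR)$ and $r\ge2$. There are a segment $I$ and $\varepsilon>0$ with the following property. To any complex functions $\rho_1,\ldots,\rho_{r-1}\in L^\infty(I)$ of norm less than $\varepsilon$, not all zero, there corresponds a solution $u\in C_b^\infty(\RR^3)$ of (\ref{eq:KP}) such that:
\begin{enumerate}
\item For every $t$, the full algebra $\cA(u(\cdot,\cdot,t))$ has rank $r$ and spectral curve $(\Gamma,P)$.
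\item The solution determines the functions $|\rho_1|,\ldots,|\rho_{r-1}|$.
\end{enumerate}
\end{theorem}

These theorems are proved in Sections~\ref{sec:floquet}--\ref{sec:exist}. Together they give the result announced in the Introduction.

\begin{theorem}\label{thm:5}
Let $r\geq1$. A smooth real curve with a real marked point is the spectral curve of a real regular KP-II solution of rank $r$ if and only if it is an $\mathtt M$-curve.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:2}. For $r\ge2$ sufficiency is Theorem~\ref{thm:4}. For $r=1$ it is classical \cite{DN}; it is also the case $Y=\Gamma$, $K=\emptyset$ of Section~\ref{sec:exist}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:floquet}

Consider the real quadratic form $[p]=\Im(\bar p_1p_2)$ on $\CC^2$. It vanishes if $\Re p=0$. For a map $F:\RR^2\to\CC$, the function $[\nabla F]$ is its Jacobian. By the ergodic theorem and Lemma~\ref{lem:jac} of the Appendix, every $m\in\cM(q)$ satisfies
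\begin{equation}\label{eq:mean}
\log\psi(s)=p(m)\cdot s+o(|s|)\quad m\text{-a.e.},\qquad\qquad \int[\nabla\log\psi](0)\,dm=[p(m)].
\end{equation}

\subsection{Comparison of two rotating solutions}

\begin{lemma}\label{lem:key}
Let $m$ be an ergodic invariant probability measure on the triples $(\xi,[\psi_1],[\psi_2])$, with marginals $m_1\in\cM^+(q_1)$ and $m_2\in\cM^+(q_2)$. Let $D_1$ be the real monic second order operator in $x$ which annihilates $\psi_1$ and $\bar\psi_1$. Then
\begin{equation}\label{eq:key}
[p(m_2)-p(m_1)]\ \ge\ c\int\Big|\frac{D_1\psi_2}{\psi_2}(0)\Big|^2dm ,
\end{equation}
where $c>0$ is uniform for $q_1,q_2$ in a compact subset of $\Gamma^\circ$.
\end{lemma}

\begin{proof}
Put $v_j=\p\psi_j/\psi_j$, $b=\Im v_1>0$ and $f=\Re\psi_2$. We compare $f$ with $\psi_1$ by variation of constants. Define a complex function $\gamma$ by
\begin{equation}\label{eq:var}
f=\Re(\gamma\psi_1),\qquad f_x=\Re(\gamma\,\p\psi_1),\qquad\text{that is,}\qquad \gamma\psi_1=\frac{f_x-\bar v_1f}{ib}.
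\end{equation}
Since $D_1$ is real, $D_1f=f_{xx}-\Re(\gamma\,\p^2\psi_1)$. Differentiating (\ref{eq:var}) and using $Hf=H\psi_1=0$, we get
$$
\Re(\gamma_x\psi_1)=0,\qquad \Re(\gamma_x\psi_1v_1)=D_1f,\qquad \Re(\gamma_y\psi_1)=D_1f .
$$
The first two relations give $\gamma_x\psi_1=-iD_1f/b$. With the third one we obtain
\begin{equation}\label{eq:jac}
[\nabla\gamma]=\frac{(D_1f)^2}{b\,|\psi_1|^2}.
\end{equation}

On the other hand,
$$
\gamma=\frac{\psi_2}{\psi_1}\cdot\frac{v_2-\bar v_1}{2ib}\cdot\Big(1+\frac{\bar\psi_2}{\psi_2}\,\frac{\bar v_2-\bar v_1}{v_2-\bar v_1}\Big).
$$
The functions $v_1,v_2$ take values in a compact subset of the upper half-plane. So the last two factors take values in a compact subset of the right half-plane, and they have bounded gradients. Hence $\gamma\neq0$ and $|\gamma\psi_1|\le C|\psi_2|$. The function $\log\gamma$ has bounded gradient and differs from $\log\psi_2-\log\psi_1$ by a bounded function.

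By (\ref{eq:mean}) and Lemma~\ref{lem:jac}, almost surely the mean value of $[\nabla\log\gamma]$ over the plane is $[p(m_2)-p(m_1)]$. By (\ref{eq:jac}),
$$
[\nabla\log\gamma]=\frac{(D_1f)^2}{b\,|\gamma\psi_1|^2}\ \ge\ 2c\,\frac{(\Re D_1\psi_2)^2}{|\psi_2|^2}.
$$
Add the same inequality for $i\psi_2$ and take mean values. The ergodic theorem gives (\ref{eq:key}).
\end{proof}

\begin{corollary}\label{cor:inj}
\begin{enumerate}
\item If $m_j\in\cM^+(q_j)$ and $(q_1,m_1)\neq(q_2,m_2)$, then $[p(m_2)-p(m_1)]>0$. In particular $\Re p(m_1)\ne\Re p(m_2)$.
\item Each $m\in\cM(q)$ is carried by the graph of a measurable section $\xi\mapsto[\psi]$.
\item The map $m\mapsto\Re p(m)$ is a bijection $\cM(q)\to\Sigma(q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $[\psi_1]$ and $[\psi_2]$ with laws $m_1$ and $m_2$, independently given $\xi$. This joint law is invariant, and almost all of its ergodic components have marginals $m_1,m_2$. If $[p(m_2)-p(m_1)]\le0$, then $D_1\psi_2=0$ almost surely, so $\psi_2=\alpha\psi_1+\beta\bar\psi_1$ on the line $y=0$. The eigenspaces are independent and $q_1\ne\bar q_1$, so $\alpha\beta=0$. Since $\psi_2$ is positive, $\beta=0$. Thus $q_1=q_2$ and $[\psi_1]=[\psi_2]$ almost surely. This proves the first statement. For $m_1=m_2$ it shows that the conditional measures are point masses, which together with conjugation proves the second.

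By (\ref{eq:mean}), the growth rate of an $m$-typical solution is the linear function $\Re p(m)\cdot s$. So this solution lies in a single Oseledets space, and $\Re p(m)\in\Sigma(q)$.

Conversely, let $\chi\in\Sigma(q)$. Consider the probability measures on $Z_q$ which project to $\mu$ and are carried by the Oseledets space of $\chi$. They form a non-empty convex invariant set, which is weakly closed by Lusin's theorem. By the Markov--Kakutani theorem it contains an invariant measure. Almost every ergodic component of that measure lies in $\cM(q)$ and has $\Re p=\chi$.

Finally, conjugation identifies $\cM(q)$ with $\cM^+(q)\sqcup\cM^+(\bar q)$ and preserves $\Re p$. So injectivity follows from the first statement.
\end{proof}

\subsection{Continuity and asymptotics}

Give $p(m)$ the multiplicity of the Lyapunov vector $\Re p(m)$. We obtain an unordered $r$-tuple $\Pi(q)$ of points of $\CC^2$, locally bounded in $q$.

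\begin{lemma}\label{lem:cont}
$\Pi(q)$ depends continuously on $q\in\Gamma^\circ$.
\end{lemma}

\begin{proof}
We first show that if $q_l\to q_0$ and $m_l\in\cM(q_l)$, then every limit point of $p(m_l)$ belongs to $\Pi(q_0)$. After passing to a subsequence and conjugating if necessary, the $m_l$ are positive and converge weakly to a measure $m$. By Lemma~\ref{lem:rot}, $m$ is carried by $\cR^+_{q_0}$. It is invariant and projects to $\mu$, so it is a convex combination $\sum c_im^i$ of the finitely many elements of $\cM^+(q_0)$. Both sides of the second identity in (\ref{eq:mean}) pass to the limit. Therefore $\sum c_i[p(m^i)]=[\sum c_i\,p(m^i)]$, or equivalently
$$
\sum_{i,j}c_ic_j\,[p(m^i)-p(m^j)]=0 .
$$
By Corollary~\ref{cor:inj} only one $c_i$ is non-zero, and the claim follows. This is the argument of \cite{Sv}.

It remains to control the multiplicities. Choose $s$ such that the numbers $\chi\cdot s$, $\chi\in\Sigma(q_0)$, are distinct. Let $\Lambda_k(q)$ be the sum of the $k$ largest among the $r$ numbers $\Re p\cdot s$, $p\in\Pi(q)$. Near $q_0$, orthogonal projection identifies $E_q(\xi)$ with $E_{q_0}(\xi)$, holomorphically in $q$ and uniformly in $\xi$. With this identification, $\Lambda_k$ is the decreasing limit of the subharmonic functions
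$$
2^{-j}\int\log\big\|{\textstyle\bigwedge^k}\,T_{2^js}\big\|\,d\mu .
$$
So $\Lambda_k$ is subharmonic and bounded near $q_0$.

By the first part, for every $\epsilon>0$ the values of $\Lambda_k$ on a small disc around $q_0$ lie within $\epsilon$ of a fixed finite set. By Lemma~\ref{lem:sub} of the Appendix they cannot skip an interval. Hence all $\Lambda_k$ are continuous at $q_0$. Together with the first part and the choice of $s$, this gives the continuity of $\Pi$ at $q_0$.
\end{proof}

Take monic operators $L_a,L_b\in\cA$ with $\operatorname{ord}L_a=\operatorname{ord}L_b+r$, and put $\zeta=a/b$. Then $1/\zeta$ is a real local parameter at $P$. The eigenvalue of a monic element of order $rd$ is $\zeta^d(1+o(1))$, because the difference of two monic operators of the same order has lower order.

\begin{lemma}\label{lem:asym}
Let $q\to P$ in such a way that $\zeta/|\zeta|\to\omega\notin\RR$, and put $\kappa=|\zeta|^{1/r}$. Then
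$$
\{(p_1/\kappa,\ p_2/\kappa^2):\ p\in\Pi(q)\}\ \longrightarrow\ \{(z,z^2):\ z^r=\omega\}.
$$
\end{lemma}

\begin{proof}
Pass to the variables $\kappa x$, $\kappa^2y$. If $L_j$ has order $rd_j$, the equations defining $E_q(\xi)$ converge, uniformly in $\xi$, to $\p^{rd_j}\psi=\omega^{d_j}\psi$ and $\psi_y=\psi_{xx}$. The $d_j$ have no common divisor and $\dim E_q(\xi)=r$. So $E_q(\xi)$ converges uniformly to the span of the functions $e^{zx+z^2y}$ with $z^r=\omega$.

Thus the vector $(\psi,\ldots,\p^{r-1}\psi)$ satisfies a system in $x$ which is a uniformly small perturbation of a constant system with eigenvalues $z$. These have distinct real parts, since $|z|=1$ and $\omega\ne\bar\omega$. By the roughness of exponential dichotomies \cite{Cop}, $E_q(\xi)$ splits into $r$ lines, invariant under translations in $x$. They are uniformly close to the lines of the exponentials, and their growth rates in $x$ lie in disjoint intervals.

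A solution having the same growth rate for $x\to+\infty$ and $x\to-\infty$ lies in one of these lines. So they are the Oseledets spaces. On each of them $\nabla\log\psi$ is uniformly close to the corresponding $(z,z^2)$.
\end{proof}

\subsection{Analyticity}

\begin{lemma}\label{lem:diff}
If the $r$ points of $\Pi(q_0)$ are distinct, then each continuous branch $p(q)$ of $\Pi$ is complex differentiable at $q_0$.
\end{lemma}

\begin{proof}
By conjugation we may assume that the branch is positive. We use $q$ also as a local coordinate. Let $\Psi(q,\xi)$ be the jet of the section from Corollary~\ref{cor:inj}, normalized by $\psi(0)=1$. It satisfies
\begin{equation}\label{eq:sys}
M(q,\xi)\Psi(q,\xi)=0,\qquad \Psi_0=1,\qquad T_s(\lambda(q),\xi)\Psi(q,\xi)\wedge\Psi(q,s\xi)=0,
\end{equation}
and $p(q)=\int(\Psi_1,\Psi_2+u(0))\,d\mu$. Denote increments between $q_0$ and $q$ by $\Delta$. We claim that
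\begin{equation}\label{eq:lip}
\|\Delta\Psi\|_{L^2(\mu)}\le C\,(|\Delta p|+|\Delta q|).
\end{equation}
Let $\psi_1,\psi_2$ be the normalized solutions at $q_0$ and $q$. The seminorm $|\varphi(0)|+\|D_1\varphi(\cdot,0)\|_{L^2[0,1]}$ is a norm on $E_{q_0}(\xi)$, by the independence of the eigenspaces. By compactness it is uniformly equivalent to the norm of the jet. The function $\psi_2-\psi_1$ differs from an element of $E_{q_0}(\xi)$ by $O(|\Delta q|)$ in $C^n[0,1]$. Hence
$$
|\Delta\Psi(\xi)|\le C\big(\|D_1\psi_2(\cdot,0)\|_{L^2[0,1]}+|\Delta q|\big).
$$
Integrating the square and using invariance, (\ref{eq:key}) and $[\Delta p]\le|\Delta p|^2$, we get (\ref{eq:lip}).

Let $q\to q_0$ along a sequence and put $\epsilon=|\Delta p|+|\Delta q|$, so that $\epsilon\to0$. Along a subsequence, $(\Delta q,\Delta p)/\epsilon\to(\dot q,\dot p)\ne0$ and $\Delta\Psi/\epsilon\to W$ weakly in $L^2(\mu)$. We have $\dot p=\int(W_1,W_2)\,d\mu$. By (\ref{eq:lip}), the second order terms in the expansion of (\ref{eq:sys}) are $O(\epsilon^2)$ in $L^1(\mu)$. So $(\dot q,W)$ solves the linearization of (\ref{eq:sys}), which is a complex linear system.

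We show that any solution of this system with $\dot q=0$ has $W=0$. In this case $W(\xi)\in E_{q_0}(\xi)$, $W_0=0$ and
$$
T_sW(\xi)\wedge T_s\Psi(\xi)=\psi_1(s)^2\,(W\wedge\Psi)(s\xi).
$$
Let $\chi=\Re p(q_0)$, and choose $s$ separating the Lyapunov vectors. Where $W\neq0$ we have $W\wedge\Psi\ne0$. By Poincar\'e recurrence, the growth rate of this bivector along the multiples of $s$ is $2\chi\cdot s$ almost everywhere on that set. But $\Psi$ spans the Oseledets space of $\chi$, so the rate equals $(\chi+\chi')\cdot s$ for some Lyapunov vector $\chi'\neq\chi$. Hence $W=0$ almost everywhere.

It follows that our limit has $\dot q\neq0$, and that $W/\dot q$ does not depend on the sequence. So $\Delta p/\Delta q$ has a limit.
\end{proof}

\textbf{End of the proof of Theorem~\ref{thm:1}.} The discriminant of the first coordinates of the points of $\Pi(q)$ is continuous on $\Gamma^\circ$ by Lemma~\ref{lem:cont}. By Lemma~\ref{lem:diff} it is holomorphic where it does not vanish. By Rad\'o's theorem it is holomorphic on $\Gamma^\circ$. Every component of $\Gamma^\circ$ contains a half-disc at $P$, so by Lemma~\ref{lem:asym} its zeros are isolated.

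For each linear form $\ell$ on $\CC^2$, the function $\prod_{p'\in\Pi(q)}\ell(p-p')$ of $(q,p)$ is continuous, and it is holomorphic away from these zeros. So it is holomorphic on $\Gamma^\circ\times\CC^2$. These functions cut out $\widehat\Gamma$. The other statements are contained in Lemma~\ref{lem:rot} and Corollary~\ref{cor:inj}. \qed

\section{Proof of Theorem~\ref{thm:2}}

If $\Gamma$ is not an $\mathtt M$-curve, we find two disjoint paths on it whose lifts to $\widehat\Gamma^+$ have intersecting images under the amoeba map.

Call a path $(0,1)\to\Gamma^\circ$ \textbf{admissible} if both of its ends tend to $P$ and $\zeta/|\zeta|$ has a non-real limit at each end. We call these limits the directions of the path.

\begin{lemma}\label{lem:top}
Suppose that $\Gamma$ is not an $\mathtt M$-curve. Then there are disjoint admissible paths $\alpha,\beta$ with the following properties. The initial and final directions of $\beta$ are $e^{i\phi_1}$ and $e^{i\phi_2}$, where $0<\phi_1<\phi_2<\pi$. The initial direction of $\alpha$ lies inside the arc $A=\{e^{i\phi}:\phi_1\le\phi\le\phi_2\}$, and its final direction lies outside $A$.
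\end{lemma}

\begin{proof}
Let $k\le g$ be the number of ovals. If $\Gamma\setminus\Gamma(\RR)$ is disconnected, the half containing the half-disc $\Im\zeta>0$ has genus $(g+1-k)/2>0$. Using a handle, we can draw in this half two disjoint paths from $P$ to $P$ whose ends alternate.

If $\Gamma\setminus\Gamma(\RR)$ is connected, let $\beta$ run once along the infinite oval, close to it, on the side $\Im\zeta>0$. It cuts off a thin collar, and the rest of $\Gamma\setminus\Gamma(\RR)$ is still connected. So there is a path $\alpha$, disjoint from $\beta$, which leaves $P$ between the ends of $\beta$ and returns to $P$ from the side $\Im\zeta<0$.

In both cases a small perturbation avoids the finitely many points lying over singular points.
\end{proof}

Compactify $\RR^2$ to a closed disc by adding an endpoint to each curve $\{(\kappa a,\kappa^2b):\kappa>0\}$, $(a,b)\ne0$. For $\theta\in(0,\pi)$, let $e(\theta)$ be the endpoint of the curve through $(\cos\theta,\cos2\theta)$. Since $2\cos^2\theta-\cos2\theta=1$, the map $e$ embeds $(0,\pi)$ in the boundary circle. For a direction $\omega$ put
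$$
\Theta(\omega)=\{\theta\in(0,\pi):\ e^{ir\theta}=\omega\}.
$$

Along an admissible path, the points $\Re p$ with $p\in\Pi(q)$ and $\Im p_1>0$ form a continuous unordered tuple. Over an interval such a tuple splits into continuous branches \cite[Chapter II, Theorem 5.2]{Ka}, which we call the \emph{images} of the path. By Lemma~\ref{lem:asym} they extend to paths in the closed disc. They join the points $e(\Theta(\omega))$ for the initial direction $\omega$ bijectively to those for the final direction.

Suppose that $\Gamma$ is not an $\mathtt M$-curve, and take $\alpha,\beta$ from Lemma~\ref{lem:top}. Let the images of $\beta$ go from $e(\theta'_j)$ to $e(\theta''_j)$, and put
$$
\nu(\theta)=\sum_j\big(\mathbf 1_{\theta>\theta_j'}-\mathbf 1_{\theta>\theta''_j}\big).
$$
The $\theta_j'$ run over $\Theta(e^{i\phi_1})$ and the $\theta''_j$ over $\Theta(e^{i\phi_2})$. So, away from these points, $\nu(\theta)=1$ if $e^{ir\theta}\in A$, and $\nu(\theta)=0$ otherwise.

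The path $\alpha$ has at least one image, because its initial direction lies in the upper half-plane. Let this image go from $e(\theta_0)$ to $e(\theta_1)$. Then $\nu(\theta_0)=1$ and $\nu(\theta_1)=0$.

On the other hand, this image is disjoint from all images of $\beta$, by Theorem~\ref{thm:1} and because the four directions are distinct. The ends of two disjoint paths in a disc cannot alternate on its boundary. Hence each summand of $\nu$ takes the same value at $\theta_0$ and $\theta_1$. This contradiction proves Theorem~\ref{thm:2}. \qed

\section{Proof of Theorem~\ref{thm:3}}

Twisting the bundle is a Darboux transformation. We show that the regularity of such a transformation is both an open and a closed condition.

Let $f_1,\ldots,f_k$ be real solutions of $Hf=0$, let $\tau$ be their Wronskian in $x$, and put $F=\log|\tau|$. Where $\tau\neq0$, let $D=\p^k+d_1\p^{k-1}+\ldots$ be the operator annihilating them, with $d_j=0$ for $j>k$. Then $(H-2F_{xx})D=DH$, see \cite{Mat}. Differentiating the determinant $\tau$ gives
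$$
d_1=-F_x,\qquad 2d_2=F_{xx}+F_x^2-F_y+ku .
$$
The coefficient of $\p^{k-2}$ in the intertwining relation gives
$$
\p_yd_2-\p^2d_2-2\p d_3-2F_{xx}d_2-(k-1)F_xu_x+\tbinom k2u_{xx}=0 .
$$
Substituting $d_2$ and collecting $x$-derivatives, we obtain
\begin{equation}\label{eq:cons}
F_{yy}+2F_{xx}^2+2uF_{xx}-ku_y=G_x ,
\end{equation}
where $G$ is a universal differential polynomial in $u$, $F_x$, $F_y$ and $d_3$.

\begin{lemma}\label{lem:hur}
Suppose that no non-trivial linear combination of $f_1,\ldots,f_k$ has a zero of infinite order in $x$. Suppose also that $(f_1,\ldots,f_k)$ is a $C^\infty_{\rm loc}$ limit of $k$-tuples of real solutions whose Wronskians $\tau_l$ have no zeros on $\RR^2$. Then $\tau$ has no zeros.
\end{lemma}

\begin{proof}
Suppose that $\tau(0)=0$. After a change of basis, the $f_j$ vanish at the origin to distinct orders $n_j$ in $x$. The equation gives $\p_x^a\p_y^bf_j(0)=0$ for $a+2b<n_j$. So, as $\epsilon\to0$, the function $\epsilon^{-n_j}f_j(\epsilon x,\epsilon^2y)$ converges smoothly to a polynomial whose restriction to $y=0$ is a non-zero multiple of $x^{n_j}$. The same then holds for $\tau$, with the exponent $\nu=\sum n_j-\binom k2\ge1$ in place of $n_j$. Therefore $\tau\neq0$ and $|F_{xx}|\ge c\epsilon^{-2}$ on a rectangle $Q_\epsilon$ of area $c\epsilon^3$ centred at $(\epsilon,0)$, and
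\begin{equation}\label{eq:blow}
\iint_{Q_\epsilon}F_{xx}^2\ \ge\ c^3/\epsilon .
\end{equation}

Choose $Q=[-a,a]\times[-\delta,\delta]$ such that $\p^\nu\tau\neq0$ on $Q$, and $\tau\neq0$ on the part of $Q$ where $|x|\ge a/2$. For large $l$ we have $|\p^\nu\tau_l|\ge c'>0$ on $Q$. So on each horizontal segment of $Q$ the set $\{|\tau_l|<h\}$ has length $O(h^{1/\nu})$. Hence the functions $F_l=\log|\tau_l|$ are bounded in $L^1(Q)$.

Integrate (\ref{eq:cons}) for $F_l$ against a non-negative cut-off function $\eta(x)\eta_1(y)$ supported in $Q$, with $\eta=1$ for $|x|\le a/2$ and $\eta_1=1$ near $0$. The terms linear in $F_l$ stay bounded, by integration by parts. So does the term with $G_x$, because $\eta'$ is supported where $\tau\ne0$. Thus $\p^2F_l$ is bounded in $L^2$ on a fixed neighbourhood of the origin. Since $F_l\to F$ smoothly on each $Q_\epsilon$, this contradicts (\ref{eq:blow}) for small $\epsilon$.
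\end{proof}

For $\xi\in X$ let $\cF_\xi$ be its bundle at $s=0$, and put
$$
\mathcal G=\{N\in J_0(\Gamma):\ H^0(\cF_\xi\otimes N)=0\ \text{ for all }\xi\in X\}.
$$
This set contains the trivial bundle. Fix $d\ge2g+1$. For $N\in J_0(\Gamma)$ the real bundle $N^{-1}(dP)$ is very ample. So $N=\mathcal O(dP-q_1-\ldots-q_d)$ for distinct points $q_j\neq P$ forming a real divisor, and locally this divisor can be chosen continuously in $N$. The space $V=\bigoplus_jE_{q_j}(\xi)$ has dimension $rd$ and has a real basis. By Section~\ref{sec:data}, $H^0(\cF_\xi\otimes N)$ consists of the functionals $\sum_{j<rd}c_j\p^j\psi(0)$ which vanish on $V$. It is zero if and only if the Wronskian of $V$ does not vanish at the origin.

Since $X$ is compact, $\mathcal G$ is open. Since $X$ is invariant, $N\in\mathcal G$ means that for each $\xi$ the Wronskian has no zeros on $\RR^2$. By Lemma~\ref{lem:hur}, $\mathcal G$ is closed. Hence $\mathcal G=J_0(\Gamma)$, which is the first statement.

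If $q$ and $q_0$ lie on the same oval, then $\mathcal O(q_0-q)\in J_0(\Gamma)$. So the evaluation of $H^0(\cF_s(q_0))$ at $q$ is injective, and by the Riemann--Roch theorem it is bijective. For $q_0=P$ this says that $\cD(s)$ misses the infinite oval. If $q_0$ lies on a finite oval, it shows that $\det\cF_s(q_0)$ has a real section without zeros on this oval. Since
$$
\mathcal O(\cD(s))=\det\big(\cF_s(q_0)\big)\otimes\mathcal O(rP-rq_0),
$$
the divisor $\cD(s)$ has the parity of $r$ on it. \qed

\section{Proof of Theorem~\ref{thm:4}}\label{sec:exist}

We construct an $\mathtt M$-curve $Y$ covering $\Gamma$. Then we perturb a rank one solution on $Y$ so that only the functions coming from $\Gamma$ still give commuting operators.

\subsection{The covering}

Let $1/\zeta$ be a real local parameter at $P$, scaled so that $\{|\zeta|\ge\frac12\}$ is a coordinate disc. Choose a real monic polynomial $R(w)$ of degree $r$ with distinct real roots and $r-1$ distinct critical values, all of modulus greater than $1$. A generic polynomial with real roots has these properties after a dilation. The set $\{|R|\le1\}$ consists of $r$ disjoint discs, symmetric in the real axis and mapped bijectively onto the unit disc. Replace each of them by a copy of $\Gamma\setminus\{|\zeta|>1\}$, glued by $\zeta=R(w)$.

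We obtain a real curve $Y$ and a real map $\pi:Y\to\Gamma$ of degree $r$, totally ramified at the point $Q=\{w=\infty\}$ over $P$. The curve $Y$ has genus $rg$. It has one oval through $Q$ and $g$ further ovals in each copy, so it is an $\mathtt M$-curve. The monodromy group of $\pi$ is that of $R$. It is transitive and generated by transpositions, so it is the symmetric group. Hence there is no field strictly between $\CC(\Gamma)$ and $\CC(Y)$.

The function $z=\zeta^{1/r}\sim w$ is a real coordinate on a disc $U=\{R_0<|z|\le\infty\}$ around $Q$. Take a segment $I\subset(R_0,\infty)$ and put
$$
K=\bigcup_{0<|j|<r}e^{\pi ij/r}I\subset U,
$$
with all segments oriented outwards. For $z\in K$ we have $\pi(\bar z)=\pi(z)$. Define $\rho$ on $K$ by $\rho(e^{\pi ij/r}\kappa)=\rho_j(\kappa)$ for $j>0$, and by $\rho(\bar z)=-\overline{\rho(z)}$.

\subsection{The wave function}

For $j=1,2,3$, let $d\Omega_j$ be the differential on $Y$ with purely imaginary periods, holomorphic outside $Q$, such that $\Omega_j=z^j+O(1/z)$ on $U$. By uniqueness it is real. Put $\Phi=x\Omega_1+y\Omega_2+t\Omega_3$. For real $x,y,t$ the multipliers of $e^{-\Phi}$ define a unitary flat line bundle $N\in J_0(Y)$. On $U$ we regard its sections as functions, using the above branch of $\Phi$.

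Let $\cD_Y$ consist of one point on each finite oval of $Y$. For every $N\in J_0(Y)$, the bundle $N(\cD_Y-Q)$ has degree $rg-1$ and is odd on all $rg+1$ ovals. So it has no non-zero real section, and both of its cohomology groups vanish. Consequently there are:
\begin{itemize}
\item a unique meromorphic section $\varphi_N$ of $N$ with poles bounded by $\cD_Y$ and $\varphi_N(Q)=1$;
\item for $z'\in U\setminus Q$, a unique meromorphic section $k_N(\cdot,z')$ with poles bounded by $\cD_Y+z'$, which vanishes at $Q$ and has principal part $1/(z-z')$ at $z'$.
\end{itemize}
They depend smoothly on the unitary multipliers, which range over a compact torus, and $k_N(z,z')-1/(z-z')$ is holomorphic in $z,z'$. Explicit formulas through the Szeg\H o kernel follow from \cite[Chapter II]{Fay}.

Call a function $\psi$ on $Y\setminus(K\cup Q)$ a \textbf{$\rho$-function} if it has the following properties:
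\begin{enumerate}
\item It is meromorphic with poles bounded by $\cD_Y$, and $e^{-\Phi}\psi$ is meromorphic at $Q$.
\item Near $K$ it is the sum of a holomorphic function and a Cauchy integral with density in $L^2(K)$.
\item Its left and right boundary values $\psi_\pm$ and their mean $\langle\psi\rangle=\frac12(\psi_++\psi_-)$ satisfy
\begin{equation}\label{eq:jump}
\psi_+(z)-\psi_-(z)=\rho(z)\,\langle\psi\rangle(\bar z)\qquad\text{a.e. on }K.
\end{equation}
\end{enumerate}

\begin{lemma}\label{lem:wave}
There is $\varepsilon\in(0,1)$ such that for $\|\rho\|_\infty<\varepsilon$, all real $x,y,t$ and each $c\in\CC$, there is a unique $\rho$-function with $e^{-\Phi}\psi=c+O(1/z)$ at $Q$. It depends smoothly on $x,y,t$. For $c=1$, the Taylor coefficients of $e^{-\Phi}\psi$ at $Q$ belong to $C_b^\infty(\RR^3)$.
\end{lemma}

\begin{proof}
Since $H^0(N(\cD_Y-Q))=0$, the first two properties and the normalization are equivalent to
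$$
e^{-\Phi}\psi=c\,\varphi_N-\frac1{2\pi i}\int_Kk_N(\cdot,z')\,h(z')\,dz',\qquad h\in L^2(K).
$$
Here $h$ is the jump of $e^{-\Phi}\psi$. Let $C_Nh$ be the principal value on $K$ of the last term, taken with its sign. Then (\ref{eq:jump}) becomes
$$
h(z)=\rho(z)\,e^{\Phi(\bar z)-\Phi(z)}\,\big(c\,\varphi_N+C_Nh\big)(\bar z).
$$
The exponential has modulus one, and each of its derivatives in $x,y,t$ is bounded on $K\times\RR^3$. The operator $C_N$ on $L^2(K)$ and the function $\varphi_N|_K$ are smooth on a compact torus, along which $N$ moves linearly. So they are bounded with each derivative in $x,y,t$. For small $\varepsilon$ the Neumann series gives a unique solution $h$, bounded in $L^2(K)$ with each of its derivatives.

Conjugation exchanges the two sides of $K$. Because of the symmetry of $\rho$, the function $q\mapsto\overline{\psi(\bar q)}$ is again a $\rho$-function. For $c=1$ it equals $\psi$ by uniqueness, so the Taylor coefficients are real.
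\end{proof}

Let $\psi$ be the function with $c=1$. Its derivatives in $x,y,t$ are $\rho$-functions. So is $(a\circ\pi)\psi$ for any real function $a$ on $\Gamma$ with its only pole at $P$, because $\pi(\bar z)=\pi(z)$ on $K$.

We have $\p^k\psi=e^\Phi(z^k+\ldots)$, with coefficients in $C_b^\infty(\RR^3)$. Hence there are unique operators $L_a$, $\p^2+u$ and $B_3=\p^3+\frac32u\p+w$, with coefficients in $C_b^\infty(\RR^3)$, such that
$$
(L_a-a\circ\pi)\psi,\qquad(\p_y-\p^2-u)\psi,\qquad(\p_t-B_3)\psi
$$
are all $e^\Phi O(1/z)$ at $Q$. By Lemma~\ref{lem:wave} these three functions vanish. An ordinary differential operator annihilating $\psi$ is zero, as one sees from the leading term at $Q$. Therefore $H$, $\p_t-B_3$ and all $L_a$ commute. Thus $u$ solves (\ref{eq:KP}), and the $L_a$ form an algebra of rank $r$ with spectral curve $(\Gamma,P)$.

\subsection{There are no other commuting operators}

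Fix $t$.

\begin{lemma}\label{lem:ratio}
Let $\tilde\psi$ be a family of $\tilde\rho$-functions, smooth in $(x,y)$, with $\|\tilde\rho\|_\infty<1$. Suppose that $H\tilde\psi=0$ and that the Laurent coefficients of $e^{-\Phi}\tilde\psi$ at $Q$ are bounded in $(x,y)$. Then $F=\tilde\psi/\psi$ does not depend on $(x,y)$, and almost everywhere on $K$
$$
F_+=F_-,\qquad \rho(z)F(z)=\tilde\rho(z)F(\bar z).
$$
\end{lemma}

\begin{proof}
We have $F_y=F_{xx}+2(\psi_x/\psi)F_x$ and $\psi_x/\psi=z+O(1/z)$. Write $F=\sum_{j\ge0}f_jz^{m-j}$. If $f_0,\ldots,f_{j-1}$ are constant, then $\p f_j=0$ and $\p_yf_j=2\p f_{j+1}$. Since $f_{j+1}$ is bounded, $f_j$ is constant. So $F$ is independent of $(x,y)$ near $Q$, and hence on the connected surface $Y\setminus K$.

We use Privalov's theorem: a holomorphic function whose non-tangential limits vanish on a set of positive length is zero. It shows first that $F$ has finite limits $F_\pm$ almost everywhere.

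Let $\Psi=(\psi,\ldots,\p^{r-1}\psi)|_{x=y=0}$. For $z\in K$ put $A=\langle\Psi\rangle(z)$ and $B=\langle\Psi\rangle(\bar z)$. Then
$$
\Psi_\pm(z)=A\pm\tfrac12\rho(z)B,\qquad\Psi_\pm(\bar z)=B\pm\tfrac12\rho(\bar z)A .
$$
The determinant of the $r$ vectors $\Psi(z)$ with $z^r=\zeta$ is holomorphic in the region $|\zeta|>R_0^r$, $\Im\zeta>0$. Up to exponential factors it is asymptotic to a Vandermonde determinant, so its boundary values are non-zero almost everywhere. At $\zeta=z^r$, $z\in K$, two of its columns lie in the span of $A$ and $B$. Hence $A$ and $B$ are linearly independent almost everywhere.

Now write the jump condition for $F\Psi$ and compare the coefficients of $A$ and $B$:
$$
(F_+-F_-)(z)=\tfrac14\tilde\rho(z)\rho(\bar z)\,(F_+-F_-)(\bar z),\qquad
\rho(z)\langle F\rangle(z)=\tilde\rho(z)\langle F\rangle(\bar z).
$$
The first relation, used at $z$ and at $\bar z$, gives $F_+=F_-$. The second one completes the proof.
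\end{proof}

Let $L\in\cA(u(\cdot,\cdot,t))$, and apply Lemma~\ref{lem:ratio} to $\tilde\psi=L\psi$, $\tilde\rho=\rho$. By Lemma~\ref{lem:alg} and Section~\ref{sec:data}, $L$ is integral over $\RR[L_a]$ for a non-constant $a$. So $F$ is integral over $\RR[a\circ\pi]$, and it is bounded outside any neighbourhood of $Q$. Since $F_+=F_-$, it extends holomorphically across $K$ by Morera's theorem. Thus $F$ is a real rational function on $Y$ with its only pole at $Q$.

Some $\rho_j$ is non-zero. So $F(z)=F(e^{-2\pi ij/r}z)$ on a subset of $e^{\pi ij/r}I$ of positive length, and hence on $U$. Then $F$ does not separate the points of a generic fibre of $\pi$, and $\CC(\Gamma)(F)\neq\CC(Y)$. There are no intermediate fields, so $F$ comes from $\Gamma$, and $L$ is one of the operators $L_a$. This proves the first statement of Theorem~\ref{thm:4}.

Finally, let $\rho$ and $\tilde\rho$ give the same solution $u$, and apply Lemma~\ref{lem:ratio} to the two wave functions. Their ratio $F$ is real, so $|F(\bar z)|=|F(z)|$, and $F\neq0$ almost everywhere on $K$ by Privalov's theorem. Hence $|\rho|=|\tilde\rho|$. \qed

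\begin{appendices}

\section{Analytic tools}

\subsection{Sturm's theorem}\label{app:sturm}

We use the following form, due to Angenent \cite{An}. Let $f$ be a real solution of $f_y=f_{xx}+uf$ on $[a,b]\times[c,d]$, with $u$ smooth, and let $f\neq0$ on the vertical sides. Then the number $z(y)$ of zeros of $f(\cdot,y)$ is finite for $y>c$ and does not increase. If $f$ has a multiple zero at height $y_0$, then $z(y_1)>z(y_2)$ whenever $y_1<y_0<y_2$.

\subsection{Ergodic theorems}\label{app:erg}

Let $\RR^2$ act continuously on a compact metric space, with an ergodic invariant probability measure $\mu$.

If $h$ is continuous, then for almost every $\xi$ the functions $s\mapsto h((Rs)\xi)$ converge weakly to the constant $\int h\,d\mu$ as $R\to\infty$; see \cite[Chapter 7]{JKO}.

Let $T_s$ be a continuous linear lift of the action to a vector bundle $E$. Then there are a finite set $\Sigma\subset\RR^2$ and a measurable invariant splitting $E=\bigoplus_{\chi\in\Sigma}E^\chi$ into Oseledets spaces such that, almost everywhere,
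$$
\log\|T_s\psi\|=\chi\cdot s+o(|s|)\qquad\text{for }0\ne\psi\in E^\chi(\xi),
$$
and the angles between the summands decay at most subexponentially along orbits; see \cite{KK}. The multiplicity of $\chi$ is $\dim E^\chi$. The growth rate of $\bigwedge^kT_{js}$ as $j\to\infty$ is the sum of the $k$ largest numbers $\chi\cdot s$, counted with multiplicity.

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:jac}
Let $F:\RR^2\to\CC$ be smooth with bounded gradient, and $p\in\CC^2$. Then $(\nabla F)(Rs)\to p$ weakly as $R\to\infty$ if and only if $F(s)=p\cdot s+o(|s|)$. In that case $[\nabla F](Rs)\to[p]$ weakly.
\end{lemma}

\begin{proof}
The maps $(F(Rs)-F(0))/R$ are uniformly Lipschitz. So they converge locally uniformly to $p\cdot s$ if and only if their gradients converge weakly to $p$. For $F=a+ib$ we have $[\nabla F]=(ab_y)_x-(ab_x)_y$, and this expression passes to the limit.
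\end{proof}

\begin{lemma}\label{lem:sub}
If a bounded subharmonic function $\Lambda$ on a disc takes no values in an interval $(a,b)$, then $\Lambda\le a$ everywhere or $\Lambda\ge b$ everywhere.
\end{lemma}

\begin{proof}
Bounded subharmonic functions belong to $W^{1,2}_{\rm loc}$, and so does $\min(\max(\Lambda,a),b)$. This function takes only two values, hence it is constant almost everywhere. It remains to recall that $\Lambda$ is, at every point, the limit of its averages over small discs.
\end{proof}

\end{appendices}

\end{document}
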